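\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\Chat}{\hat{\m C}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\TV}{TV}

\title{The quantum zipper for mismatched\\ Liouville quantum gravity disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When two independent $\gamma$-Liouville quantum gravity surfaces are glued by quantum length, Sheffield's quantum zipper shows that the glued field is a Gaussian free field conditionally on the interface. We prove a counterpart for two disks with arbitrary parameters $\gamma_1,\gamma_2\in(0,2)$, where no description by SLE is available. We construct a canonical parametrization of the interface and show that, given the welding homeomorphism and this parametrization, the two fields are exactly Gaussian. Their covariance is that of a free field in a medium with conductivity $4/\gamma_1^2$ on one side of the interface and $4/\gamma_2^2$ on the other. The quantum length is the multiplicative chaos of this field.

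As a consequence, we obtain a Fredholm determinant formula for the Radon--Nikodym derivative of the parametrized welding under composition with a diffeomorphism. The proof uses no Loewner evolution. It rests on a Girsanov theorem for shifts of the two fields that leave their welding unchanged.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Glue two independent $\gamma$-Liouville quantum gravity (LQG) surfaces along their boundaries according to quantum length. Sheffield's quantum zipper \cite{She} describes the outcome by two statements. First, the interface is a Schramm--Loewner evolution (SLE) with $\kappa=\gamma^2$. Second, conditionally on the interface, the glued field is a Gaussian free field (GFF). The version for two disks, where the interface is an SLE loop, is due to Ang, Holden and Sun \cite{AHS}. Fan and Sung \cite{FS} used it to prove that the SLE welding homeomorphism is quasi-invariant under the Weil--Petersson group.

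The gluing rule also makes sense when the surfaces have different parameters. This \emph{mismatched} problem goes back to Astala, Jones, Kupiainen and Saksman \cite{AJKS}, who treated the case where one side carries arc length. For two small parameters, the interface was constructed by Kupiainen, McAuley and Saksman \cite{KMS} and by Binder and Kojar \cite{BK}. These theorems do not describe the law of the glued surface; see the discussion in \cite[Section~4.4]{FS}. The known proofs of the zipper start from an SLE curve and cut along it, and for mismatched parameters there is no candidate curve to start from.

We prove a version of the second statement, the Gaussian law of the glued field, for every pair of subcritical parameters. The mismatch turns out to act as a jump in conductivity across the interface.

\subsection{Main result}
Identify $\m S^1$ with $\m R/2\pi\m Z$. For a function or distribution $F$, write $\bar F$ for its mean and $\pi_0F=F-\bar F$. Let $\mc H_0=\pi_0H^{1/2}(\m S^1)$, with norm
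\[
 \norm F^2=\sum_{n\in\m Z}|n|\,|\hat F(n)|^2
 =\frac1{4\pi^2}\iint\frac{|F(x)-F(y)|^2}{|e^{ix}-e^{iy}|^2}\,\dd x\,\dd y
\]
and inner product $\ip\cdot\cdot$. The log-correlated Gaussian field (LGF) is the centered Gaussian field with Cameron--Martin space $\mc H_0$. Its covariance is $-2\log|e^{ix}-e^{iy}|$.

Fix $\gamma_1,\gamma_2\in(0,2)$ and put $b_j=\gamma_j/2$. Let $h_1,h_2$ be independent LGFs. Let $\mc M_j$ be the Gaussian multiplicative chaos (GMC) measure formally given by $e^{b_jh_j}\dd x/2\pi$, and set $\phi_j(x)=2\pi\mc M_j([0,x])/\mc M_j(\m S^1)$. With $\alpha$ an independent uniform rotation, the welding homeomorphism is
\begin{equation}\label{eq:psi}
 \psi=\phi_2^{-1}\circ\alpha\circ\phi_1 .
\end{equation}
We rescale the fields and adjust one additive constant so that the two lengths agree:
\begin{equation}\label{eq:u}
 u_1=b_1h_1,\qquad u_2=b_2h_2+\log\frac{\mc M_1(\m S^1)}{\mc M_2(\m S^1)},\qquad \nu=\mc M_1 .
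\end{equation}
The chaos measures of $u_1$ and $u_2$ are then $\nu$ and $\psi_*\nu$. We call $\nu$ the quantum length of the interface.

A function $F$ on the interface extends harmonically to both disks. Weighting the two Dirichlet energies gives the form
\begin{equation}\label{eq:form}
 \mc E_\psi(F)=\frac4{\gamma_1^2}\norm F^2+\frac4{\gamma_2^2}\norm{F\circ\psi^{-1}}^2 .
\end{equation}
Although $\psi$ is not quasisymmetric, this form is finite on the space $\mc T$ of H\"older continuous functions of bounded variation (Lemma~\ref{lem:test}). Let $V_\psi$ be the completion of $\pi_0\mc T$ with respect to $\mc E_\psi$.

\begin{thm}\label{thm:main}
Let $\gamma_1,\gamma_2\in(0,2)$. There is a random finite measure $\mu$ on $\m S^1$, non-atomic and of full support, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Conditionally on $(\psi,\mu)$, the pair $(u_1,u_2)$ is Gaussian, with Cameron--Martin space $\{(F,F\circ\psi^{-1}):F\in V_\psi\}$ and squared norm $\mc E_\psi$. Precisely,
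\begin{equation}\label{eq:dec}
 u_1=m_1+\sum_{k\ge1}\xi_ke_k,\qquad u_2=m_2+\sum_{k\ge1}\xi_k\,e_k\circ\psi^{-1}.
\end{equation}
Here $m_1,m_2$ are $(\psi,\mu)$-measurable distributions, $(e_k)$ is a $\psi$-measurable orthonormal basis of $V_\psi$ consisting of smooth functions, and $(\xi_k)$ is an i.i.d.\ standard normal sequence independent of $(\psi,\mu)$.
\item The quantum length is the GMC of this Gaussian field with base measure $\mu$. That is, $\mu=\m E[\nu\mid\psi,\mu]$, and almost surely, as a weak limit,
\begin{equation}\label{eq:gmc}
 \nu=\lim_{n\to\infty}\exp\Big(\sum_{k\le n}\big(\xi_ke_k-\tfrac12e_k^2\big)\Big)\,\mu .
\end{equation}
\item Up to null sets, $\sigma(\psi,\mu)$ is the only $\sigma$-algebra between $\sigma(\psi)$ and $\sigma(h_1,h_2,\psi)$ given which $(u_1,u_2)$ is Gaussian with the covariance in \textup{(i)}. In particular, $\mu$ is almost surely unique.
\end{enumerate}
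\end{thm}

We call $\mu$ the \emph{natural parametrization} of the interface. The name comes from the matched case, where Benoist \cite{Ben} obtained the natural parametrization of SLE as a conditional expectation of quantum length.

Theorem~\ref{thm:main} does not require the welding problem to be solved in the plane. When it is solved, the covariance takes a familiar form. Say that $\psi$ is a \emph{H\"older welding} if $\psi=g^{-1}\circ f$ on $\m S^1$, where $f:\m D\to\Omega$ and $g:\m D^*\to\Omega^*$ are conformal maps onto the two sides of a Jordan curve $\eta$ and are H\"older continuous up to the boundary. The triple $(\eta,f,g)$ is then determined by $\psi$ up to M\"obius maps \cite{JS}, and we fix a normalization. This property holds almost surely in two known cases:
\begin{itemize}
\item $\gamma_1$ and $\gamma_2$ are small, by \cite{KMS}, where arbitrary rotations are allowed and the H\"older bound is part of the proof;
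\item $\gamma_1=\gamma_2$, by \cite{AHS,FS,RS}.
\end{itemize}

Let $\mathrm P$ denote harmonic extension, and let $\Gamma_1,\Gamma_2$ be independent zero boundary GFFs on $\m D,\m D^*$, independent of everything else. The \emph{glued field} is
\[
 \mathbf X=(\mathrm Pu_1+b_1\Gamma_1)\circ f^{-1}\ \text{ on }\Omega,\qquad
 \mathbf X=(\mathrm Pu_2+b_2\Gamma_2)\circ g^{-1}\ \text{ on }\Omega^* .
\]
The LQG coordinate change would add multiples of $\log|(f^{-1})'|$ and $\log|(g^{-1})'|$, which affect only the conditional mean.

\begin{thm}\label{thm:planar}
On the event that $\psi$ is a H\"older welding, set $\sigma=4/\gamma_1^2$ on $\Omega$ and $\sigma=4/\gamma_2^2$ on $\Omega^*$. Conditionally on $(\psi,\mu)$, the field $\mathbf X$, viewed on $\Chat\setminus\eta$ modulo a global constant, is the sum of a function harmonic off $\eta$ and the GFF on the whole sphere associated with the energy
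\begin{equation}\label{eq:sigma}
 \frac1{2\pi}\int_{\Chat}\sigma\,|\nabla U|^2\,\dd A .
\end{equation}
\end{thm}

The conditional covariance is thus the Green function of $-\frac1{2\pi}\operatorname{div}(\sigma\nabla)$. To display its dependence on the curve, let $\mc N_\eta$ be the operator that represents the form $\frac1{2\pi}(\int_\Omega-\int_{\Omega^*})|\nabla U|^2$ in the ordinary Dirichlet inner product. On functions harmonic off $\eta$, this is the Neumann--Poincar\'e operator. The covariance operator equals
\[
 \frac{\gamma_1^2\gamma_2^2}{2(\gamma_1^2+\gamma_2^2)}\,\big(I+\lambda\,\mc N_\eta\big)^{-1},
 \qquad \lambda=\frac{\gamma_2^2-\gamma_1^2}{\gamma_2^2+\gamma_1^2}.
\]
The curve drops out exactly when $\gamma_1=\gamma_2$, and we are then left with $\gamma/2$ times an ordinary GFF, as in Sheffield's theorem.

Theorem~\ref{thm:main} also makes the quasi-invariance of mismatched weldings, proved in \cite{FS}, explicit for smooth deformations. Let $\varphi\in\mathrm{Diff}_+(\m S^1)$ and $Q_1=2/\gamma_1+\gamma_1/2$, and write $\varphi\cdot h=\pi_0(h\circ\varphi+Q_1\log\varphi')$. Replacing $(h_1,h_2,\psi)$ by $(\varphi\cdot h_1,h_2,\psi\circ\varphi)$ produces a parametrized welding $(\psi\circ\varphi,\mu^\varphi)$. The quadratic function
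\[
 q(h)=\norm{\varphi^{-1}\cdot h}^2-\norm h^2=\ip h{Kh}+2\ip h\beta+\mathrm{const}
\]
extends to distributions, because $K$ is a smoothing operator and $\beta$ is smooth.

\begin{cor}\label{cor:RN}
Let $\gamma_1,\gamma_2\in(0,2)$. Put $\hat m=m_1/b_1$ and $r=K\hat m+\beta$, and let $C_\psi=b_1^{-2}\sum_k\ip{e_k}{\cdot}\,e_k$, an operator on $\mc H_0$. The law of $(\psi\circ\varphi,\mu^\varphi)$ has density
\begin{equation}\label{eq:RN}
 \det(I+C_\psi K)^{-1/2}\exp\Big(-\tfrac12q(\hat m)+\tfrac12\ip r{(I+C_\psi K)^{-1}C_\psi r}\Big)
\end{equation}
with respect to the law of $(\psi,\mu)$.
\end{cor}

\begin{remark}\label{rem:limits}
We do not prove that $\mu$ is determined by $\psi$ when $\gamma_1\ne\gamma_2$, although we expect this. Given $\psi$ alone, our result says that the law of the fields is a mixture of translates of one explicit Gaussian measure. We also do not obtain a Loewner description of $\eta$. Theorem~\ref{thm:main} and Corollary~\ref{cor:RN} hold for all subcritical parameters, whereas Theorem~\ref{thm:planar} takes the existence of a H\"older welding as an input.
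\end{remark}

\subsection{Key ingredients of the proof}
Multiplying both length measures by the same function does not change their welding. For $F\in\mc T$, this operation is the transformation
\begin{equation}\label{eq:T}
 T_F(h_1,h_2,\psi)=\big(h_1+b_1^{-1}\pi_0F,\ h_2+b_2^{-1}\pi_0(F\circ\psi^{-1}),\ \psi\big)
\end{equation}
of the configuration $\omega=(h_1,h_2,\psi)$. The shift of $h_2$ depends on $h_2$ itself, so the Cameron--Martin theorem does not apply. We show that its formula nevertheless holds with no Jacobian. Let $\mc C=C_c^\infty((0,2\pi))$.

\begin{prop}\label{prop:girsanov}
There are random variables $Y(F)$, $F\in\mc C$, almost surely linear in $F$, such that for every measurable $G\ge0$,
\begin{equation}\label{eq:girsanov}
 \m E\big[G(T_F\omega)\exp\big(-Y(F)-\tfrac12\mc E_\psi(F)\big)\big]=\m E[G(\omega)] .
\end{equation}
\end{prop}

The reason is causality. Given $h_1$, the value of $F\circ\psi^{-1}$ at $y$ depends only on the quantum length accumulated on the second circle before $y$. The shift is therefore adapted, except that normalizing the total length anticipates the future. We absorb this normalization into a single Gaussian coordinate supported near the end of the circle, and its Jacobian cancels exactly against the uniform rotation in \eqref{eq:psi}.

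Since $\psi$ is invariant under $T_F$, equation \eqref{eq:girsanov} computes the conditional Laplace transform of $Y(F)$ given the invariant $\sigma$-algebra. This yields \eqref{eq:dec}. We then identify the invariant $\sigma$-algebra with $\sigma(\psi,\mu)$, using the fact that a GMC measure determines its field.

\subsection{Comments and related literature}
In the matched case, Baverez and Jego \cite{BJ} gave a proof of the zipper through infinitesimal conformal deformations of the SLE loop. They also computed the Radon--Nikodym derivative of the SLE welding under analytic diffeomorphisms. Fan \cite{Fan} extended the density formula to the Weil--Petersson class, and Cho, Healey and Yum \cite{CHY} computed the relative entropy. These results concern SLE weldings, so $\gamma_1=\gamma_2$. Ang and Gwynne \cite{AG} study a different mismatch, in which a single LQG surface is cut by an SLE with an unrelated parameter.

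Several ideas below have precedents. Adding the same function to both sides of a welding appears in the finite-energy theory of Viklund and Wang \cite{VW}. Shifts that depend on the integral of the exponential of the field underlie the quasi-invariance of the Malliavin--Shavgulidze measures \cite{Shav}, where the field is a Brownian bridge. Our notion of adaptedness is that of \"Ust\"unel and Zakai \cite{UZ}. Recognizing a GMC from its behavior under shifts is the viewpoint of Shamov \cite{Sha}. To our knowledge, no conditional law for mismatched weldings was previously known, even for small parameters.

Section~\ref{sec:dirichlet} contains the deterministic facts about $V_\psi$. We prove Proposition~\ref{prop:girsanov} in Section~\ref{sec:girsanov} and deduce the main results in Section~\ref{sec:conditional}.

\section{Dirichlet space associated with a bi-H\"older welding}\label{sec:dirichlet}
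Throughout this section, $\psi$ is a deterministic orientation-preserving homeomorphism of $\m S^1$ such that $\psi$ and $\psi^{-1}$ are H\"older continuous. We construct the Gaussian series in \eqref{eq:dec} and then identify $V_\psi$ with a space of functions on the sphere.

\subsection{Test functions on the interface}
Write $[F]_a$ for the H\"older seminorm of exponent $a$ and $\TV(F)$ for the total variation. The map $F\mapsto F\circ\psi^{-1}$ is a bijection of $\mc T$.

\begin{lem}\label{lem:test}
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\norm F^2\le C_a[F]_a\TV(F)$. In particular, $\mc E_\psi$ is finite on $\mc T$.
\item There is a linearly independent sequence $(F_l)$ in $\mc C$, not depending on $\psi$, such that the functions $\pi_0F_l$ span a dense subspace of $V_\psi$.
\item The maps $F\mapsto F$ and $F\mapsto F\circ\psi^{-1}$ extend to bounded operators from $V_\psi$ to $H^{1/2}(\m S^1)$, and the first is injective.
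\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\int|F(x+t)-F(x)|^2\dd x\le[F]_a\,|t|^{1+a}\TV(F)$. Integrate against $t^{-2}\dd t$.

(b) Suppose that $G_n\to F$ uniformly, with $[G_n]_a$ and $\TV(G_n)$ bounded. Then $[G_n-F]_{a/2}\to0$. The same holds with a smaller exponent after composition with $\psi^{-1}$, so $\mc E_\psi(G_n-F)\to0$ by (a). Given $F\in\mc T$, we may subtract $F(0)$, cut off at distance $1/n$ from $0$, and mollify. This gives such a sequence in $\mc C$. It now suffices to choose $(F_l)$ with $C^1$-dense span in $\mc C$.

(c) Parseval's identity gives $|\int F\,\dd G|\le2\pi\norm F\norm G$ for $F,G\in\mc T$. If $\bar F=0$, then
\[
 \int F\circ\psi^{-1}\,\dd y=\int F\,\dd(\psi-\mathrm{id}),
\]
and $\psi-\mathrm{id}\in\mc T$. So the mean of $F\circ\psi^{-1}$ is bounded by a multiple of $\norm F$, and both maps are bounded. For injectivity, suppose that $\norm{G_n}\to0$ and $G_n\circ\psi^{-1}\to U$ in $H^{1/2}$. For smooth $G$ we get $\int U\,\dd G=\lim\int G_n\,\dd(G\circ\psi)=0$. Hence $U$ is constant and $\mc E_\psi(G_n)\to0$.
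\end{proof}

Let $(e_k)$ be obtained from $(\pi_0F_l)$ by the Gram--Schmidt procedure for $\mc E_\psi$. These functions are smooth and depend measurably on $\psi$. The embedding $H^{1/2}\to H^{-1}$ is Hilbert--Schmidt. Hence, by Lemma~\ref{lem:test}(c), for i.i.d.\ standard normal $\xi_k$ the series
\begin{equation}\label{eq:series}
 \sum_k\xi_k\,(e_k,\,e_k\circ\psi^{-1})
\end{equation}
converges almost surely in $H^{-1}\times H^{-1}$. Its law is the centered Gaussian measure described in Theorem~\ref{thm:main}(i).

\subsection{H\"older curves}
Let $\mc D_\sigma$ be $W^{1,2}(\Chat)$ modulo constants, with squared norm \eqref{eq:sigma}. We use two facts about a Jordan curve $\eta$ whose Riemann map $f$ is H\"older continuous.
\begin{itemize}
\item The curve has zero area, and a continuous function on $\Chat$ with finite Dirichlet energy off $\eta$ belongs to $W^{1,2}(\Chat)$ \cite{JS}.
\item For some $\varepsilon>0$, we have $\int_{\m D}|f'|^2(1-|z|)^{-\varepsilon}\dd A<\infty$ \cite{SS}.
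\end{itemize}

\begin{prop}\label{prop:trace}
Suppose that $\psi=g^{-1}\circ f$ is a H\"older welding. Harmonic extension of $F\circ f^{-1}$ to both sides of $\eta$ embeds $V_\psi$ isometrically in $\mc D_\sigma$, and
\[
 \mc D_\sigma=H_0^1(\Omega)\oplus H_0^1(\Omega^*)\oplus V_\psi
\]
is an orthogonal decomposition.
\end{prop}
\begin{proof}
For $F\in\mc T$, the harmonic extension is continuous on $\Chat$. By conformal invariance, its energy \eqref{eq:sigma} off $\eta$ equals $\mc E_\psi(F)$, so it lies in $\mc D_\sigma$ by the first fact. Orthogonality holds because $\sigma$ is constant on each side.

It remains to show that each smooth function $\Phi$ on $\Chat$ lies in the sum. The difference between $\Phi$ and the harmonic extension of $\Phi|_\eta$ lies in $H^1_0(\Omega)\oplus H^1_0(\Omega^*)$. So it suffices to approximate $U=\Phi\circ f|_{\m S^1}$ by elements of $\mc T$ in $\mc E_\psi$.

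We first claim that
\begin{equation}\label{eq:shadows}
 \sum_I\big(\diam f(I)\big)^2+\sum_I\big(\diam g(I)\big)^2<\infty,
\end{equation}
where $I$ runs over dyadic arcs. For a dyadic arc $J$ of generation $n(J)$, let $a_J$ be the diameter of the image under $f$ of the Whitney box above $J$. By Koebe's theorem and the second fact, $\sum_J(1+n(J))^3a_J^2<\infty$. Each point of $I$ is the limit of a chain of adjacent boxes with one box in each generation. The Cauchy--Schwarz inequality therefore gives
\[
 \big(\diam f(I)\big)^2\le C\sum_{J\subset I}\big(1+n(J)-n(I)\big)^2a_J^2 .
\]
Summing over $I$ proves the claim for $f$. For $g$, apply the same argument after a M\"obius change of coordinates.

Next, split the circle at points $t_0<t_1<\dots$ into finitely many arcs on which $U$ oscillates by at most $\varepsilon$. If $U(t_{j+1})\ge U(t_j)$, define
\[
 U_\varepsilon(t)=\min\Big(U(t_{j+1}),\max_{[t_j,t]}U\Big),\qquad t\in[t_j,t_{j+1}].
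\]
Otherwise, interchange $\min$ and $\max$. The function $U_\varepsilon$ is piecewise monotone, agrees with $U$ at each $t_j$, and satisfies $|U_\varepsilon-U|\le\varepsilon$. Moreover, $\osc(U_\varepsilon;A)\le3\osc(U;A)$ on every arc $A$. In particular $U_\varepsilon\in\mc T$.

Finally, the double integral formula gives $\norm G^2\le C\sum_I\osc(G;I)^2$ for continuous $G$. Apply this to $U-U_\varepsilon$ and to $(U-U_\varepsilon)\circ\psi^{-1}$, noting that $U\circ\psi^{-1}=\Phi\circ g$. By \eqref{eq:shadows} and dominated convergence, $\mc E_\psi(U-U_\varepsilon)\to0$.
\end{proof}

\section{Quasi-invariance along the fibers of the welding map}\label{sec:girsanov}
The goal of this section is Proposition~\ref{prop:girsanov}. We first recall what we need about GMC and prove an elementary form of Girsanov's theorem.

\subsection{Preliminaries on Gaussian multiplicative chaos}
Fix $b\in(0,1)$ and an LGF $h$. For a distribution $v$ with mollification $v_\varepsilon$, set
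\[
 \mc M[v]=\lim_{\varepsilon\to0}\exp\Big(v_\varepsilon(x)-\tfrac{b^2}2\m E[h_\varepsilon(x)^2]\Big)\frac{\dd x}{2\pi}
\]
whenever this weak limit exists. The limit is taken along a fixed sequence for which it exists almost surely when $v=bh$ \cite{Ber}. With this convention, $\mc M[v+F]=e^F\mc M[v]$ holds simultaneously for all continuous $F$. Also, the restriction of $\mc M[v]$ to an open arc depends only on the restriction of $v$ to that arc. We use the following facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The measure $\mc M[bh]$ has expectation $\dd x/2\pi$. Almost surely, its distribution function and the inverse of that function are H\"older continuous, with deterministic exponents \cite[Theorem~3.7]{AJKS}.
\item\label{G2} Let $G_y(x)=-2\log|e^{ix}-e^{iy}|$. Under the measure $\m P(\dd h)\mc M[bh](\dd y)$, the point $y$ is uniform. Given $y$, the field and its chaos have the law of $(h+bG_y,\,e^{b^2G_y}\mc M[bh])$ under $\m P$. See \cite{Sha,BP}.
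\item\label{G3} For any random constant $c$, the field $bh+c$ is almost surely a measurable function of $\mc M[bh+c]$ \cite[Theorem~1.4 and the remark following it]{BSS}.
\end{enumerate}

We work on the set of configurations for which both chaos measures exist and have bi-H\"older distribution functions. On this set, \eqref{eq:T} defines a measurable action of the additive group $\mc T$. Indeed, the new normalized lengths are proportional to $e^F\nu$ and $\psi_*(e^F\nu)$, so $\psi$ still matches them. The fields \eqref{eq:u} transform by
\begin{equation}\label{eq:ushift}
 (u_1,u_2)\circ T_F=(u_1,u_2)+\big(\pi_0F,\ (\pi_0F)\circ\psi^{-1}\big).
\end{equation}

\subsection{Predictable shifts}
Let $X$ be a centered Gaussian distribution on $\m S^1$, with law $\m Q$ and Cameron--Martin space $H\subset H^{1/2}(\m S^1)$. Fix a grid $0=y_0<\dots<y_J<2\pi$, and let $\mc F_j$ be generated by the restriction of $X$ to $(0,y_j)$. Call a random element $U$ of $H$ \emph{predictable} if $U$ is $\mc F_J$-measurable and $U|_{(0,y_{j+1})}$ is $\mc F_j$-measurable for each $j<J$.

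\begin{lem}\label{lem:predictable}
To each predictable $U$ one can associate a random variable $I(U)$. It is linear in $U$, is unchanged when the grid is refined within $(0,y_J)$, and equals $\ip XU_H$ for deterministic $U$. With $\rho(U)=\exp(-I(U)-\frac12\norm U_H^2)$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The measure $\rho(U)\m Q$ is a probability measure, under which $X+U$ has law $\m Q$.
\item $\m Q(|I(U)|>\varepsilon)\le\m Q(\norm U_H>\varepsilon^2)+\varepsilon^2$.
\item $\m E_{\m Q}[\rho(U)^2;\norm U_H\le R]\le e^{R^2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H_j$ be the orthogonal complement in $H$ of the functions vanishing on $(0,y_j)$, and put $H_{J+1}=H$. Let $P_j$ be the orthogonal projection onto $H_j$. The variables $\ip XF_H$ with $F\in H_j$ generate $\mc F_j$, and $P_jF$ depends only on $F|_{(0,y_j)}$. Thus $\Delta_j=(P_{j+1}-P_j)U$ is $\mc F_j$-measurable, while the coordinates of $X$ in $H_{j+1}\ominus H_j$ are independent of $\mc F_j$. Define $I(U)=\sum_{j=0}^J\ip X{\Delta_j}_H$. The first assertions are immediate.

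Part (a) follows by applying the Cameron--Martin theorem conditionally on $\mc F_j$, for each $j$ in turn. For (b), stop the sum just before $\sum_j\norm{\Delta_j}_H^2$ exceeds $\varepsilon^4$ and use Chebyshev's inequality. For (c), note that $\rho(U)^2=\rho(2U)e^{\norm U_H^2}$.
\end{proof}

\subsection{The Girsanov formula}
\begin{proof}[Proof of Proposition~\ref{prop:girsanov}]
Write $b=b_2$. Given $(h_1,h_2)$, the point $\psi(0)$ is sampled from the normalization of $\mc M_2$. Rotate the second circle so that this point becomes $0$. By \ref{G2}, the angle of rotation is independent of the rotated configuration, and $T_F$ does not change it. We may therefore assume that $\psi(0)=0$ and
\[
 h_2=h+bG_0,\qquad \mc M_2=\mc M^\bullet[bh],\qquad\text{where }\mc M^\bullet[v]:=e^{b^2G_0}\mc M[v].
\]
Here $h$ is independent of $h_1$, and its law is that of the LGF weighted by $1/\mc M^\bullet[bh](\m S^1)$. This law is equivalent to that of the LGF, so the H\"older bounds of \ref{G1} hold for $\mc M^\bullet[bh]$ under either one.

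Fix $x_1<2\pi$ and a small $\delta\in2\pi\cdot2^{-\m N}$. Consider only functions $F\in\mc C$ supported in $(0,x_1]$, and let
\[
 A=\{\psi(x_1)<2\pi-3\delta\}.
\]
The event $A$ is invariant under $T_F$. It suffices to construct a linear $Y$ for which \eqref{eq:girsanov} holds with $\mathbf 1_A$ inserted on both sides. Indeed, since $T_F$ is a bijection, that identity determines $Y(F)$ almost surely on $A$. The constructions for different $(x_1,\delta)$ then agree, and we may let $\delta\to0$.

In Steps 1--3 we condition on $h_1$. Put
\[
 w(s)=F(\phi_1^{-1}(2\pi s))\ \ (0\le s\le1),\qquad s_1=\frac{\phi_1(x_1)}{2\pi},\qquad L=\int_0^1e^{w(s)}\dd s,
\]
and extend $w$ by zero to $[0,\infty)$. The function $w$ is H\"older continuous, has bounded variation, and is supported in $(0,s_1]$.

\medskip\noindent\emph{Step 1: absorbing the normalization.}
Choose a smooth $\theta\ge0$ supported in $(2\pi-\delta,2\pi)$ with $\norm\theta=b$. Write $bh=v+\zeta\,\pi_0\theta$, where $\zeta=b^{-1}\ip h\theta$. Under the unweighted law, $\zeta$ is standard normal and independent of $v$. Let
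\[
 u=bh-\log\mc M^\bullet[bh](\m S^1),\qquad X=u-\zeta\theta .
\]
Then $\mc M^\bullet[u]$ has total mass $1$, and $X=v+\bar X$.

The mass of $\mc M^\bullet[X+\zeta\theta]$ increases continuously in $\zeta$ from $\mc M^\bullet[X](\{\theta=0\})$ to $\infty$. Hence $h\mapsto X$ is a bijection onto
\[
 D=\big\{X:\ \mc M^\bullet[X](\{\theta=0\})<1\big\},
\]
and we regard $\zeta$ and $u$ as functions of $X\in D$.

Let $\m Q$ be the law of $v$, under the unweighted measure, plus an independent standard normal constant. This is a Gaussian measure with Cameron--Martin space
\[
 H=\{U\in H^{1/2}(\m S^1):\ip U\theta=0\},\qquad\norm U_H^2=b^{-2}\norm U^2+\bar U^2 .
\]
The weight $1/\mc M^\bullet[bh](\m S^1)$ equals $e^{\bar u}$. For fixed $v$, differentiating the constraint $\mc M^\bullet[v+\bar X+\zeta\theta](\m S^1)=1$ gives $\dd\bar X=-(\int\theta\,\dd\mc M^\bullet[u])\,\dd\zeta$. Changing variables from $\zeta$ to $\bar X$, we find that the law of $X$ is $\varrho\,\m Q$, where
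\begin{equation}\label{eq:varrho}
 \varrho(X)=\mathbf 1_D(X)\,\frac{\exp\big(\bar u-\frac12\zeta^2+\frac12\bar X^2\big)}{\int\theta\,\dd\mc M^\bullet[u]} .
\end{equation}

\medskip\noindent\emph{Step 2: an adapted shift of $X$.}
Let $\chi:[0,2\pi]\to[0,1]$ be smooth, equal to $1$ on $[0,2\pi-3\delta]$ and to $0$ on $[2\pi-2\delta,2\pi]$. For $\m Q$-almost every $X$, define
\[
 W(y)=\chi(y)\,w\big(\mc M^\bullet[X]([0,y])\big),\qquad t=b^{-2}\ip W\theta,\qquad V=W-t\theta-\log L .
\]
The function $W$ vanishes near both ends of $[0,2\pi]$ and belongs to $\mc T$, so $V\in H$. Both $W$ and $t$ are linear in $F$. We claim that there is a random variable $I_0$, linear in $F$, such that for all measurable $\Phi\ge0$,
\begin{equation}\label{eq:Qgirsanov}
 \m E_{\m Q}\big[\Phi(X+V)\exp\big(-I_0+\bar X\log L-\tfrac12\norm V_H^2\big)\big]=\m E_{\m Q}[\Phi(X)] .
\end{equation}

For $\varepsilon_n=2\pi2^{-n}\le\delta$, let $W_n(y)=W(y-\varepsilon_n)$, and define $t_n$ and $V_n$ from $W_n$ as above. By the locality of GMC, and because $\theta=0$ on $[0,2\pi-\delta]$, the shift $V_n$ is predictable for the grid of mesh $\varepsilon_n$ ending at $2\pi-\delta$. Since $\ip X1_H=\bar X$,
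\[
 I(V_n)=I(W_n-t_n\theta)-\bar X\log L .
\]
Translations are continuous on $H^{1/2}$, so $V_n\to V$ in $H$ almost surely. By Lemma~\ref{lem:predictable}(b), $I(W_n-t_n\theta)$ converges in probability to a limit $I_0$, which is linear in $F$. Taking this limit on the product space with $h_1$ gives a jointly measurable version.

To pass to the limit in Lemma~\ref{lem:predictable}(a), we check that the densities $\rho(V_n)$ are uniformly integrable. Let $a$ be a H\"older exponent from \ref{G1}, and let $S(X)$ be the supremum of $\mc M^\bullet[X](B)/|B|^a$ over arcs $B\subset[0,2\pi-\delta]$. By Lemma~\ref{lem:test}(a), $\norm{V_n}_H$ is bounded by an increasing function of $S(X)$, uniformly in $n$. On $[0,2\pi-\delta]$ we have $|V_n|\le2\norm F_\infty$, so
\[
 S(X)\le e^{2\norm F_\infty}S(X+V_n).
\]
Under $\rho(V_n)\m Q$, the field $X+V_n$ has law $\m Q$. It follows that
\[
 \lim_{R\to\infty}\sup_n\m E_{\m Q}\big[\rho(V_n);\norm{V_n}_H>R\big]=0 .
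\]
Together with Lemma~\ref{lem:predictable}(c), this gives uniform integrability. We obtain \eqref{eq:Qgirsanov} for bounded $\Phi$ that are continuous on $H^{-1}$, and hence in general.

\medskip\noindent\emph{Step 3: computing the density.}
In terms of $X$, the event $A$ is
\[
 A=\big\{X\in D:\ \mc M^\bullet[X]([0,2\pi-3\delta])>s_1\big\}.
\]
Let $A'$ be the corresponding event for the shifted field $h_1+b_1^{-1}\pi_0F$. It is obtained by replacing $s_1$ with $L^{-1}\int_0^{s_1}e^w$. For $y\le2\pi-3\delta$,
\[
 \mc M^\bullet[X+V]([0,y])=L^{-1}\int_0^{\mc M^\bullet[X]([0,y])}e^{w(s)}\dd s .
\]
So $X$ satisfies the inequality defining $A$ exactly when $X+V$ satisfies the one defining $A'$. In that case $W$ vanishes beyond $2\pi-3\delta$, and
\[
 \mc M^\bullet[X+V](\{\theta=0\})-1=L^{-1}\big(\mc M^\bullet[X](\{\theta=0\})-1\big).
\]
Therefore $X\in A$ if and only if $X+V\in A'$.

On $A$ we have $W=F\circ\psi^{-1}$, and the chaos of $u+W-\log L$ has mass $1$. Thus $X\mapsto X+V$ is exactly the map $h\mapsto h+b^{-1}\pi_0(F\circ\psi^{-1})$. It sends $\zeta$ to $\zeta+t$ and $\bar u$ to $\bar u+\bar W-\log L$, and it divides $\int\theta\,\dd\mc M^\bullet[u]$ by $L$. The two occurrences of $L$ cancel in \eqref{eq:varrho}, leaving
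\[
 \frac{\varrho(X+V)}{\varrho(X)}=\exp\big(\bar W-\zeta t-\tfrac12t^2+\bar X\bar V+\tfrac12\bar V^2\big).
\]
We also have
\[
 \norm V_H^2=b^{-2}\norm W^2-t^2+\bar V^2,\qquad\bar V=\bar W-t\bar\theta-\log L .
\]
Apply \eqref{eq:Qgirsanov} to $\varrho\,\mathbf 1_{A'}\Phi$. The terms in $t^2$, $\bar V^2$ and $\log L$ cancel, and we get
\begin{equation}\label{eq:side2}
 \m E\Big[\Phi(X+V)\exp\big(-Y_2(F)-\tfrac12b^{-2}\norm{F\circ\psi^{-1}}^2\big);A\ \Big|\ h_1\Big]=\m E\big[\Phi(X);A'\mid h_1\big].
\end{equation}
Here $Y_2(F)=I_0+\zeta t-\bar W-\bar X(\bar W-t\bar\theta)$, which is linear in $F$.

\medskip\noindent\emph{Step 4: the first disk.}
In \eqref{eq:side2}, let $\Phi$ be $G$ evaluated with first field $h_1+b_1^{-1}\pi_0F$. Multiply both sides by $\exp(-b_1^{-1}\ip{h_1}F-\frac12b_1^{-2}\norm F^2)$ and take expectations. By the Cameron--Martin theorem for $h_1$, the right side becomes $\m E[G;A]$. This is the required identity, with $Y(F)=b_1^{-1}\ip{h_1}F+Y_2(F)$.
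\end{proof}

\section{Conditional law of the glued field}\label{sec:conditional}
We now disintegrate the law of the fields along the orbits of the transformations $T_F$ and identify the invariant $\sigma$-algebra. All $\sigma$-algebras are completed.

\subsection{The Gaussian decomposition}
Let $\mc C_n$ be the span of $F_1,\dots,F_n$ from Lemma~\ref{lem:test}. Let $\mc G_n$ consist of the events that are almost surely invariant under $T_F$ for each $F\in\mc C_n$, and put $\mc G=\bigcap_n\mc G_n$. Note that $\psi$ is $\mc G$-measurable. Writing $e_k=\sum_{l\le k}a_{kl}(\psi)\,\pi_0F_l$, define
\[
 \xi_k=\sum_{l\le k}a_{kl}(\psi)\,Y(F_l).
\]

\begin{lem}\label{lem:dec}
For each $n$, the vector $(\xi_1,\dots,\xi_n)$ is standard normal and independent of $\mc G_n$. The pair
\[
 (u_1^{(n)},u_2^{(n)})=(u_1,u_2)-\sum_{k\le n}\xi_k\,(e_k,e_k\circ\psi^{-1})
\]
is $\mc G_n$-measurable. It converges almost surely to a $\mc G$-measurable pair $(m_1,m_2)$.
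\end{lem}
\begin{proof}
Take $G=\mathbf 1_B$ with $B\in\mc G_n$ in \eqref{eq:girsanov}. Since $\mc E_\psi(F)$ is $\mc G_n$-measurable, we obtain
\[
 \m E\big[e^{-Y(F)}\mid\mc G_n\big]=e^{\mc E_\psi(F)/2},\qquad F\in\mc C_n .
\]
By linearity of $Y$, the vector $(Y(F_l))_{l\le n}$ is conditionally centered Gaussian with covariance matrix $(\mc E_\psi(F_l,F_{l'}))$. The first assertion follows.

Let $\rho_F=\exp(-Y(F)-\frac12\mc E_\psi(F))$. Equation \eqref{eq:girsanov} says that $T_F$ pushes $\rho_F\m P$ forward to $\m P$. Since $T_{F+F'}=T_FT_{F'}$, we have $\rho_{F+F'}=(\rho_F\circ T_{F'})\rho_{F'}$ almost surely. That is,
\[
 Y(F)\circ T_{F'}=Y(F)+\mc E_\psi(F,F').
\]
Thus $\xi_k\circ T_F=\xi_k+\mc E_\psi(e_k,F)$. For $F\in\mc C_n$ we also have $\pi_0F=\sum_{k\le n}\mc E_\psi(e_k,F)e_k$. Comparing with \eqref{eq:ushift} shows that $(u_1^{(n)},u_2^{(n)})$ is invariant under $T_F$.

The whole sequence $(\xi_k)$ is i.i.d.\ and independent of $\mc G$, so the series \eqref{eq:series} converges almost surely. The limit $(m_1,m_2)$ is $\mc G_n$-measurable for every $n$.
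\end{proof}

\subsection{The natural parametrization}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\mu=\m E[\nu\mid\mc G]$. This measure is finite by \ref{G1}, and it has full support because $\nu$ does. It has no atoms: a largest atom could be selected $\mc G$-measurably, and $\nu$ would then charge that point with positive probability.

We prove \eqref{eq:gmc} first. Since the $e_k$ are continuous,
\[
 \nu=\exp\Big(\sum_{k\le n}\xi_ke_k\Big)\,\mc M[u_1^{(n)}].
\]
By Lemma~\ref{lem:dec}, the measure $\mc M[u_1^{(n)}]$ is $\mc G_n$-measurable, and $(\xi_k)_{k\le n}$ is independent of $\mc G_n\supset\mc G$. With $\nu_n=\m E[\mc M[u_1^{(n)}]\mid\mc G]$, we get
\[
 \m E[\nu\mid\mc G,\xi_1,\dots,\xi_n]=\exp\Big(\sum_{k\le n}\xi_ke_k\Big)\nu_n,
 \qquad\mu=\exp\Big(\frac12\sum_{k\le n}e_k^2\Big)\nu_n .
\]
So the $n$th measure in \eqref{eq:gmc} is $\m E[\nu\mid\mc G,\xi_1,\dots,\xi_n]$. By Lemma~\ref{lem:dec}, $\mc G$ and $(\xi_k)$ together determine $u_1$, and hence $\nu$. Martingale convergence, applied to a countable dense set of continuous test functions, proves \eqref{eq:gmc}.

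Next we show that $\mc G=\sigma(\psi,\mu)$. The inclusion $\sigma(\psi,\mu)\subset\mc G$ is clear. By \eqref{eq:gmc}, $\nu$ is a measurable function of $(\psi,\mu,(\xi_k))$. By \ref{G3}, $u_1$ is a function of $\nu$ and $u_2$ is a function of $\psi_*\nu$. Thus every bounded $\mc G$-measurable variable has the form $\Phi(\psi,\mu,(\xi_k))$. It equals its conditional expectation given $\mc G$, which is obtained by integrating out the independent sequence $(\xi_k)$. It is therefore a function of $(\psi,\mu)$. Together with Lemma~\ref{lem:dec}, this proves (i) and (ii).

For (iii), let $\mc G'$ be another $\sigma$-algebra with the stated property. Under the conditional law given $\mc G'$, the welding $\psi$ is constant and $(u_1,u_2)$ is Gaussian. By \eqref{eq:ushift}, each $T_F$ acts as a Cameron--Martin translation. An event of $\mc G'$ has conditional probability $0$ or $1$, and by quasi-invariance its preimage under $T_F$ has the same conditional probability. Hence the event is almost surely invariant, and $\mc G'\subset\mc G$.

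Conversely, an event of $\mc G$ is almost surely invariant under $T_F$ for all $F$ in the rational span of $(F_l)$. These translations form a countable dense subgroup of the Cameron--Martin space. By the zero--one law for Gaussian measures \cite[Section~2.5]{Bog}, the event has conditional probability $0$ or $1$ given $\mc G'$. It therefore belongs to $\mc G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Condition on $(\psi,\mu)$ and extend \eqref{eq:dec} harmonically to both sides of $\eta$. The terms $m_1,m_2$ give a function harmonic off $\eta$. The remaining terms give a standard Gaussian series in an orthonormal basis of $V_\psi\subset\mc D_\sigma$. Since $\sigma=b_j^{-2}$ on side $j$, the fields $b_1\Gamma_1\circ f^{-1}$ and $b_2\Gamma_2\circ g^{-1}$ are independent standard Gaussian series in $H^1_0(\Omega)$ and $H_0^1(\Omega^*)$ for the norm of $\mc D_\sigma$. By Proposition~\ref{prop:trace}, the three bases together form an orthonormal basis of $\mc D_\sigma$.
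\end{proof}

\begin{remark}
Theorem~\ref{thm:main} extends to any finite number of independent disks, with parameters $\gamma_j$, glued along a common boundary with independent uniform rotations. If $\psi_j$ welds the first disk to the $j$th, with $\psi_1=\mathrm{id}$, the form \eqref{eq:form} becomes $\sum_j4\gamma_j^{-2}\norm{F\circ\psi_j^{-1}}^2$. Given $h_1$, the other disks are independent, so Steps 1--3 in the proof of Proposition~\ref{prop:girsanov} apply to each separately. The rest of the argument is unchanged.
\end{remark}

\subsection{Composition with diffeomorphisms}
\begin{proof}[Proof of Corollary~\ref{cor:RN}]
Let $\Pi F=\pi_0(F\circ\varphi^{-1})$, so that $K=\Pi^*\Pi-I$. A change of variables gives
\[
 \ip F{KF}=\frac1{4\pi^2}\iint(F(x)-F(y))^2\,\partial_x\partial_y\log\left|\frac{e^{i\varphi(x)}-e^{i\varphi(y)}}{e^{ix}-e^{iy}}\right|\dd x\,\dd y .
\]
The kernel is smooth and has integral zero in each variable, so $K$ is smoothing and in particular of trace class. The function $\beta=Q_1\Pi^*\pi_0\log(\varphi^{-1})'$ is smooth. The operator $\Pi$ is symplectic \cite{NS}, so the spectrum of $\Pi^*\Pi$ is invariant under inversion and $\det(I+K)=1$. By the Gaussian change of variables formula, $\varphi\cdot h_1$ has density $e^{-q/2}$ with respect to the law of $h_1$.

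By the coordinate change rule for GMC \cite[Section~3.4]{FS}, the chaos of $\varphi\cdot h_1$ is proportional to $\varphi^*\mc M_1$. Given the fields, $\psi\circ\varphi$ is therefore again a uniformly rotated welding by quantum length. So the transformed configuration has law $e^{-q(h_1)/2}\,\m P$, and the density we seek is $\m E[e^{-q(h_1)/2}\mid\psi,\mu]$.

By Theorem~\ref{thm:main}, $h_1=\hat m+Z$, where $Z$ is conditionally centered Gaussian with covariance operator $C_\psi$. We have
\[
 q(h_1)=q(\hat m)+2\ip Zr+\ip Z{KZ}.
\]
Bessel's inequality in $V_\psi$ gives $0\le C_\psi\le I$. Since $I+K$ is positive and invertible, so is $I+C_\psi^{1/2}KC_\psi^{1/2}$. Diagonalizing the trace class operator $C_\psi^{1/2}KC_\psi^{1/2}$ and integrating over $Z$ yields \eqref{eq:RN}.
\end{proof}

\end{document}
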